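\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bo}{{\bf 0}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\re}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the stability criterion for fixed points on switching manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a fixed point on a switching manifold, a piecewise-$C^1$ continuous map $f$
is an $o(\bx)$ perturbation of a continuous, linearly homogeneous map $g$.
For any such pair of maps, Simpson showed that the fixed point is exponentially stable for $f$
exactly when it attracts all nearby orbits of $g$.
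Here this theorem is proved in full by a minimal counterexample argument
that follows one orbit of $g$ for finitely many steps.
The only tool is the Bolzano--Weierstrass theorem, which is used once.
Lyapunov stability and uniform convergence for $g$, on which the original proof rests,
are obtained afterwards as corollaries,
as is the criterion for stability in terms of ergodic measures.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Models with switches or impacts often lead to maps that are continuous but only piecewise-smooth.
At a border-collision bifurcation such a map has a fixed point on a switching manifold,
where in general there is no Jacobian matrix from which to read off stability.
With the fixed point at the origin $\bo \in \R^d$, the map has the form
\begin{equation}
f(\bx) = g(\bx) + o(\bx),
\label{eq:f}
\end{equation}
where $g$ is continuous and piecewise-linear.
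In particular $g$ is {\em linearly homogeneous}:
\begin{equation}
g(\alpha \bx) = \alpha g(\bx), \quad \text{for all } \bx \in \R^d \text{ and all } \alpha \ge 0.
\label{eq:hom}
\end{equation}

The main theorem of Simpson \cite[Theorem 3.3]{Si16} justifies working with $g$ in place of $f$.
It applies to all continuous maps satisfying \eqref{eq:f} and \eqref{eq:hom},
and states that $\bo$ is exponentially stable for $f$
if and only if every orbit of $g$ that starts near $\bo$ converges to $\bo$.
The difficulty is that this convergence is only pointwise and has no given rate,
whereas exponential stability is a uniform estimate, and concerns a different map.

The proof in \cite{Si16} has four stages.
First, a compactness argument shows that $\bo$ is Lyapunov stable for $g$.
Second, the iterates $g^n$ are shown to be equicontinuous,
and hence uniformly convergent by the Arzel\`a--Ascoli theorem.
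Third, an induction with nested moduli of uniform continuity gives $f^n(\bx) - g^n(\bx) = o(\bx)$.
Fourth, these facts yield an iterate of $f$ that halves the norm near $\bo$,
and orbits are estimated block by block.

Several other tools bear on the problem.
Stability for homogeneous maps has been characterised by homogeneous Lyapunov functions \cite{TuTe04}
and by sets that contract after finitely many steps \cite{LaDo13},
and homogeneous approximations of hybrid systems are treated in \cite{GoTe10}.
For nonexpansive $f$, the rate of convergence is bounded in \cite{AkGa12}
by the cone spectral radius of $g$.
For switched homogeneous differential equations,
a passage from pointwise to uniform decay is given in \cite[Lemma 3.7]{BoMo26}.
A proof built on such tools still has two layers:
one first obtains a uniform statement about $g$, and then transfers it to $f$.
Closely related theorems go back to Lasota and Strauss \cite{LaSt71} for differential equations
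and to De Blasi and Schinas \cite{DeSc73} for difference equations.
(These two papers are cited for priority; their proofs were not available for comparison.)

The proof below needs no uniform statement about $g$ and no uniform comparison of $f^n$ with $g^n$.
We take the shortest orbit segments of $f$ that violate a sequence of ever weaker exponential bounds.
Their initial directions accumulate at a unit vector $\bz$.
If the orbit of $\bz$ under $g$ ever enters the open unit ball,
then one of the segments can be shortened, which is impossible.

Two ingredients are borrowed.
Lemma \ref{le:limit} is a case of the chain rule for semidifferentiable maps;
for these maps see \cite[\S 3]{AkGa12} and \cite[Chapter 7]{RoWe98}.
The device of discarding the start of an orbit and taking a limit of directions
is used, for $g$ alone and without a rate, in the first of Simpson's four stages,
and is akin to the selection of times in Pliss's lemma \cite{Pl72}.
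The contribution here is to apply this device directly to $f$,
with the radius, the constant and the rate all tied to one integer.
It then proves the whole implication at once.

Definitions are collected in \S\ref{sec:defs}, and the theorem is proved in \S\ref{sec:main}.
In \S\ref{sec:measures} the proof is used to recover the ergodic criterion of \cite{Si16}.
Some closing comments are made in \S\ref{sec:conc}.
Throughout, $B_r$ is the open ball of radius $r$ about $\bo$ and $\Sph$ is the unit sphere.

\section{Definitions of stability}
\label{sec:defs}

\begin{definition}
A fixed point $\bo$ of a map $F : \R^d \to \R^d$ is {\em Lyapunov stable}
if for each $\varepsilon > 0$ some $\delta > 0$ satisfies
$F^n(B_\delta) \subset B_\varepsilon$ for all $n \ge 0$.
It is {\em exponentially stable} if there are constants $\delta > 0$, $a > 0$ and $0 < b < 1$ with
\begin{equation}
\| F^n(\bx) \| \le a b^n \| \bx \|, \quad \text{for all } \bx \in B_\delta \text{ and all } n \ge 0.
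\label{eq:exp}
\end{equation}
\end{definition}

In \cite{Si16} Lyapunov stability is included in the definition of exponential stability.
This makes no difference, because by \eqref{eq:exp} the orbit of $\bx$ remains in $B_\varepsilon$
whenever $\| \bx \| < \min(\delta,\varepsilon/a)$.
As usual, a Lyapunov stable fixed point is {\em asymptotically stable} if it attracts all nearby orbits,
and {\em globally asymptotically stable} if it attracts all orbits.

\section{Perturbations of linearly homogeneous maps}
\label{sec:main}

In this section $f, g : \R^d \to \R^d$, with $d \ge 1$, are continuous maps
satisfying \eqref{eq:f} and \eqref{eq:hom}.
Thus $f(\bo) = g(\bo) = \bo$, and we can write
$f(\bx) = g(\bx) + \| \bx \| h(\bx)$, where $h(\bo) = \bo$ and $h(\bx) \to \bo$ as $\bx \to \bo$.
We begin by observing that magnified orbits of $f$ converge to orbits of $g$.

\begin{lemma}
Let $s_k > 0$ and $\bx_k \in \R^d$ satisfy $s_k \to 0$ and $\bx_k / s_k \to \bz$ as $k \to \infty$.
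Then $f^n(\bx_k) / s_k \to g^n(\bz)$ for each fixed $n \ge 0$.
\label{le:limit}
\end{lemma}

\begin{proof}
Since $\bx_k \to \bo$, and $g$ is linearly homogeneous and continuous,
\[
\frac{f(\bx_k)}{s_k}
= g \!\left( \frac{\bx_k}{s_k} \right) + \left\| \frac{\bx_k}{s_k} \right\| h(\bx_k) \to g(\bz).
\]
So the hypothesis holds again with $f(\bx_k)$ and $g(\bz)$ in place of $\bx_k$ and $\bz$,
and the result follows by induction on $n$.
\end{proof}

\begin{theorem}[Simpson]
Suppose $f, g : \R^d \to \R^d$ are continuous, $g$ is linearly homogeneous,
and $f(\bx) - g(\bx) = o(\bx)$.
Then $\bo$ is exponentially stable for $f$ if and only if, for some $r > 0$,
every $\bx \in B_r$ satisfies $g^n(\bx) \to \bo$ as $n \to \infty$.
\label{th:main}
\end{theorem}

\begin{proof}
Suppose $f$ satisfies \eqref{eq:exp}.
For any $\bz \in \R^d$ and $n \ge 0$, Lemma \ref{le:limit} with $\bx_k = \bz/k$ and $s_k = 1/k$ gives
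\begin{equation}
\| g^n(\bz) \| = \lim_{k \to \infty} k \, \| f^n(\bz/k) \| \le a b^n \| \bz \|.
\label{eq:gBound}
\end{equation}
Hence every orbit of $g$ converges to $\bo$.

Conversely, suppose the orbits of $g$ starting in $B_r$ converge to $\bo$.
By \eqref{eq:hom}, all orbits of $g$ do so.
It suffices to find an integer $k \ge 1$ for which
\begin{equation}
\| f^n(\bx) \| \le k \, \re^{-n/k} \| \bx \|,
\quad \text{for all } \bx \in B_{1/k} \text{ and all } n \ge 0.
\label{eq:goal}
\end{equation}
Assume there is none.
For each $k$, among all pairs $(\bx,n)$ that violate \eqref{eq:goal},
choose a pair $(\bx_k,n_k)$ with $n_k$ as small as possible.
Then $\bx_k \ne \bo$, so along a subsequence $\bx_k / \| \bx_k \|$ converges to some $\bz \in \Sph$.
Fix $m \ge 1$ with $\| g^m(\bz) \| < 1$.
By Lemma \ref{le:limit} with $s_k = \| \bx_k \|$, along this subsequence
\begin{equation}
\frac{\| f^j(\bx_k) \|}{\re^{-j/k} \| \bx_k \|} \to \| g^j(\bz) \|,
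\quad \text{for } j = 0,1,\ldots,m.
\label{eq:ratios}
\end{equation}
We can therefore fix $k$ so large that these $m+1$ ratios are all less than $k$,
and the last one is less than $1$.

The first property says that $\bx_k$ obeys the bound in \eqref{eq:goal} at times $0,1,\ldots,m$,
so $n_k > m$.
The second says that $\| f^m(\bx_k) \| < \re^{-m/k} \| \bx_k \|$, so $f^m(\bx_k) \in B_{1/k}$.
By the minimality of $n_k$, the point $f^m(\bx_k)$ obeys the bound in \eqref{eq:goal} at time $n_k - m$.
Thus
\[
\| f^{n_k}(\bx_k) \|
\le k \, \re^{-(n_k - m)/k} \| f^m(\bx_k) \|
< k \, \re^{-n_k/k} \| \bx_k \|,
\]
contrary to the choice of $(\bx_k,n_k)$.
\end{proof}

This completes the proof of the main theorem; the remaining results are consequences of it.
Part (i) below contains \cite[Lemma 3.1]{Si16}, which comprises the first two stages of the original proof.

\begin{corollary}
The following hold for any continuous, linearly homogeneous map $g$ on $\R^d$.
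\begin{enumerate}
\item[(i)]
If $g^n(\bx) \to \bo$ for all $\bx$ in some ball $B_r$,
then $\bo$ is globally asymptotically stable and $g^n \to \bo$ uniformly on bounded sets.
\item[(ii)]
If $\bo$ is not exponentially stable,
then some $\bz \in \Sph$ satisfies $\| g^n(\bz) \| \ge 1$ for all $n \ge 0$.
\end{enumerate}
\label{co:g}
\end{corollary}

\begin{proof}
Take $f = g$.
Part (i) follows from Theorem \ref{th:main} and \eqref{eq:gBound}.
For part (ii), note that the proof of \eqref{eq:goal} used the convergence of orbits only to find,
for a given $\bz \in \Sph$, a time $m$ with $\| g^m(\bz) \| < 1$.
So if every $\bz \in \Sph$ has such a time, then $\bo$ is exponentially stable.
\end{proof}

\section{Stability and invariant probability measures}
\label{sec:measures}

Now let $g$ be continuous and linearly homogeneous, and suppose it vanishes only at $\bo$.
Following \cite{Si16}, for $\bz \in \Sph$ put $D(\bz) = \| g(\bz) \|$ and $G(\bz) = g(\bz)/D(\bz)$,
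and for a probability measure $\mu$ on $\Sph$ put $\lambda(\mu) = \int \ln(D) \,d\mu$.
Both $G$ and $\ln(D)$ are continuous, and \eqref{eq:hom} gives
\begin{equation}
\ln \| g^n(\bz) \| = \sum_{i=0}^{n-1} \ln D \!\left( G^i(\bz) \right).
\label{eq:sum}
\end{equation}

We use two standard facts about a continuous map $G$ of a compact metric space \cite[Chapter 6]{Wa82}.
First, for any $\bz$ the measures $\mu_n = \frac{1}{n} \sum_{i=0}^{n-1} \delta_{G^i(\bz)}$
have a subsequence converging weakly to an invariant probability measure.
Second, for any invariant probability measure $\mu$ there is a probability measure $\tau$
on the set of ergodic invariant probability measures with
$\int \varphi \,d\mu = \int \left( \int \varphi \,d\sigma \right) d\tau(\sigma)$
for all continuous $\varphi$.
The same facts are used to prove \cite[Theorem 4.2]{Si16}, which the next result contains.
Corollary \ref{co:g}(ii) shortens the argument by supplying a single orbit to which to apply them.

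\begin{theorem}
Let $g$ be as above.
\begin{enumerate}
\item[(i)]
If every ergodic invariant probability measure $\sigma$ of $G$ has $\lambda(\sigma) < 0$,
then $\bo$ is exponentially stable for $g$.
\item[(ii)]
If $\bo$ is Lyapunov stable for $g$,
then every invariant probability measure $\mu$ of $G$ has $\lambda(\mu) \le 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Otherwise take $\bz$ from Corollary \ref{co:g}(ii).
By \eqref{eq:sum}, $\lambda(\mu_n) \ge 0$ for all $n \ge 1$.
The first fact then gives an invariant probability measure $\mu$ with $\lambda(\mu) \ge 0$.
The second gives $\lambda(\mu) = \int \lambda(\sigma) \,d\tau(\sigma) < 0$, a contradiction.

(ii) By Lyapunov stability and \eqref{eq:hom},
there is a constant $C$ with $\| g^n(\bz) \| \le C$ for all $\bz \in \Sph$ and $n \ge 0$.
Integrating \eqref{eq:sum} with respect to $\mu$ gives $n \lambda(\mu) \le \ln(C)$ for all $n$,
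so $\lambda(\mu) \le 0$.
\end{proof}

\section{Summary and outlook}
\label{sec:conc}

Theorem \ref{th:main} has been derived from one limit computation,
one convergent subsequence of unit vectors, and the choice of a shortest violating orbit segment.
Equicontinuity, uniform continuity, finite covers and Lyapunov functions play no part.
The map $g$ need not be Lipschitz and may vanish at points other than $\bo$.
The continuity of $f$ was used only to obtain $f(\bo) = \bo$,
so the theorem also holds for discontinuous $o(\bx)$ perturbations that fix $\bo$.

Like the original proof, the argument relies on compactness
and does not give numerical values for the constants in \eqref{eq:exp}.
Nor does it decide whether the orbits of a given piecewise-linear map converge.
For that task one still needs a computation,
such as the iteration of polytopes described in \cite{Si19}.

\end{document}
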